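# Which clique operads are Koszul?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo associated with each unitary magma M a hierarchy of operads of decorated cliques. He proved that one member, the noncrossing operad NC M, is Koszul when M is finite. We decide quadraticity and Koszulity for every member of the hierarchy, with no finiteness assumption. In particular, the full clique operad, all bounded-crossing operads, and the Motzkin, dissection and Lucas operads are Koszul. We also give a presentation of the operad of involutions and an explicit composition law for the Koszul dual of NC M.

## 1. Introduction

Operads are nonsymmetric, over a field K. Let M be a set with a product ⋆ and a two-sided unit 1.

Consider a convex polygon with vertices 1,…,n+1, where n ≥ 2. Its *arcs* are the pairs of vertices. Its *sides* are the *edges* (i,i+1) and the *base* (1,n+1). The other arcs are *diagonals*. A *clique* of arity n is a labelling of the arcs by M. An arc is *solid* if its label is not 1.

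The operad CM is spanned by the cliques and an identity of arity one. The composite p∘ᵢq glues the base of q to the i-th edge of p. If that edge has label a and that base has label b, the common arc gets label a⋆b. All new arcs get label 1.

### The hierarchy

Giraudo [G0, §§2.1–2.2] considers the following conditions and their combinations. A bound equal to ∞ imposes nothing.

- **White:** no side is solid.
- **Crossing bound c ≥ 0:** each solid diagonal crosses at most c solid diagonals. We write c = −1 for the condition that no diagonal is solid.
- **Degree bound k ≥ 0:** each vertex lies on at most k solid arcs.
- **Nesting bound j ≥ 0:** each solid arc (x,y) nests at most j other solid arcs (x′,y′), meaning x ≤ x′ < y′ ≤ y.
- **Acyclic:** the solid arcs contain no cycle.

As in [G0], whenever one of the last three conditions is imposed, we assume that M has *no nontrivial unit divisors*: a⋆b = 1 implies a = b = 1. Solid arcs then stay solid under composition.

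Fix a combination of conditions. Let O be the suboperad Whi M of white cliques if whiteness is imposed, and let O = CM otherwise. A clique of O is *allowed* if it satisfies the conditions and *forbidden* otherwise. The forbidden cliques span an ideal I, and we put **P = O/I**.

If M = {1}, or k = 0, or P is white with c = −1, then P is the associative operad, which is Koszul. We exclude these cases. We also remove two redundancies:

- If k = 1 or j = 0, acyclicity is automatic, and we regard it as not imposed.
- If k ≥ 2 and either c = −1 or j = 0, the degree bound is automatic, and we put k = ∞.

For j = 0, both claims hold because each vertex has at most one solid arc to its left and one to its right.

### Previous results

For finite M, the operad NC M, defined by c = 0 alone, is binary, quadratic and Koszul. This is [G0, Theorem 3.2.1], proved in full by rewriting in [G2]. Those papers also describe its Koszul dual by a presentation and as a graded vector space. The minimal generating set of CM is determined in [G0, G1]; it has elements of arbitrarily large arity. I know of no earlier result deciding Koszulity for the other nontrivial members of the hierarchy.

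### New results

**Theorem A.**

1. P is Koszul if and only if j = ∞, acyclicity is not imposed, and either k = ∞, or k = 1 and c ≤ 0.
2. P is quadratic but not Koszul if and only if acyclicity is not imposed and one of the following holds:
   - (a) j = 0 and c ≤ 0;
   - (b) j = ∞, c = 0, k = 2, and P is not white;
   - (c) j = ∞, c = 0, 2 ≤ k < ∞, and P is white.
3. In every other case P has no quadratic presentation.

Quadratic presentations may have generators of any arity. For the operads named in [G0], the theorem gives the following.

| Operad | Conditions | Result |
|---|---|---|
| CM, Cro_c M, Bub M | none; c ≥ 0; c = −1 | Koszul |
| Whi M, Sch M | white; white and c = 0 | Koszul |
| Mot M, Luc M | k = 1, with c = 0; with c = −1 | Koszul |
| Dis M | white, k = 1, c = 0 | Koszul |
| Deg_k M, Nes M | 1 ≤ k < ∞; j = 0 | not quadratic |
| Acy M, Pat M, For M | acyclic: alone; with k = 2; with c = 0 | not quadratic |

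The first two rows hold for every unitary magma. By [G0, Proposition 2.3.2], it follows that the operads of simple and double multi-tildes, with their nontrivial unary operations removed, are Koszul.

Theorem B (§7) presents the involution operad Deg₁M by quadratic and cubic relations. Theorem C (§8) realizes the Koszul dual of NC M as an operad.

Our method is to split the bar complex according to the composite clique, in the spirit of poset methods for set-operads [V]. Cutting along uncrossed diagonals appears in [G1] and [AP]. Lemma 1 is a form of the decomposition of Ptolemy diagrams in [HJR].

## 2. Decompositions and weight

We use two elementary facts about convex polygons.

- **(F1)** An arc meeting the interior of a subpolygon is a diagonal of it or crosses one of its sides.
- **(F2)** An arc crossing a side of a quadrilateral crosses one of its two diagonals.

A diagonal of a clique p is *free* if no solid diagonal crosses it. A *wall* is a free diagonal crossed by no free diagonal. The walls cut the polygon into *cells*. We write |f| for the number of vertices of a cell f.

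**Lemma 1.** Each cell is of one of two types:

- *empty*: all its diagonals are free and non-solid (this includes triangles);
- *prime*: it has at least four vertices and none of its diagonals is free.

If p is noncrossing, its walls are its solid diagonals and all its cells are empty.

*Proof.* Call a set U of at least four vertices *void* if no solid diagonal crosses an arc joining two vertices of U. Let d be free but not a wall. By (F2), the endpoints of d and of a free diagonal crossing it form a void set. Enlarge this to a maximal void set U.

Suppose a side xy of U is crossed by a free diagonal zt, where xy separates z from the rest of U. Then xy is free and non-solid. By (F2), no solid diagonal crosses zx or zy. Let u ∈ U∖{x,y}. By (F1) applied to the quadrilateral zxuy, a solid diagonal crossing zu would have to be xy, which is not solid. Thus U∪{z} is void, contradicting maximality.

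Hence every side of U is a wall or a side of p. Every diagonal of U is free and is crossed by another diagonal of U, so it is neither solid nor a wall. Therefore U is an empty cell containing d. This proves the first assertion.

If p is noncrossing, its solid diagonals are free, and no free diagonal crosses them. Any other free diagonal lies in a region that they cut out, and it is crossed by another free diagonal of that region. ∎

In O = CM, every free diagonal d is called *cuttable*. A *splitting* of d is a pair (a,b) whose product a⋆b is the label of d. In O = Whi M, the cuttable diagonals are the non-solid free ones, and the only splitting is (1,1).

A *decomposition* of p is a set D of pairwise noncrossing cuttable diagonals, with a splitting of each. Its *pieces* are the regions cut out by D, viewed as cliques. A cut diagonal has label a in the piece towards the base and label b in the other piece. All other labels are inherited from p. By the definition of composition, decompositions of p correspond bijectively to planar trees labelled by cliques of O with composite p.

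By Lemma 1, a maximal D consists of all cuttable walls and a triangulation of each empty cell. So all maximal decompositions have the same number of pieces,

$$w(p)=1+\#\{\text{cuttable walls}\}+\sum_{f\text{ empty}}(|f|-3).$$

We call this the *weight* of p. The cuttable diagonals of the pieces are exactly the cuttable diagonals of p that are not in D and do not cross D. Consequently weight is additive under composition, and O and P are generated in weight one.

Any grading generated in weight one identifies P with the associated graded of an intrinsic filtration. Its w-th term is spanned by the composites of at least w elements of arity ≥ 2. Hence quadraticity and Koszulity can be tested using our weight.

**Lemma 2.** O is quadratic. Its generators are the cliques of weight one. Its relations identify any two trees with two vertices that have the same composite.

*Proof.* Trees on these generators with composite p are the maximal decompositions of p. Triangulations of a polygon are connected by flips. So any two maximal decompositions are connected by moves that either change one splitting or flip one diagonal in an empty cell. Each move merges two pieces and splits them again, which is an application of a stated relation. ∎

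## 3. Quadraticity

**Proposition 3.** The operads in parts 1 and 2 of Theorem A are quadratic.

*Proof.* It suffices to show that each forbidden p has a decomposition with a forbidden piece of weight at most two. Then P is obtained from Lemma 2 by deleting generators and adding quadratic relations.

In any decomposition, a crossed solid diagonal lies inside one piece together with all the solid diagonals crossing it. So a violation of a nonnegative crossing bound survives in a piece of weight one. This settles the cases where such a bound is the only condition on O.

In all remaining cases c ≤ 0, so we may assume that p is noncrossing. We choose a subpolygon R that contains a violation and whose sides are crossed by no solid diagonal.

- *If c = −1 and p has a solid diagonal,* take a triangulation containing all solid diagonals. Let R be the union of the two triangles adjacent to that diagonal.
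- *If j = 0 and a solid arc α nests another solid arc β,* consider the cell immediately inside α. Another side γ of this cell nests or equals β. Either γ = β or γ is a wall, so γ is solid. Let R be the convex hull of α and γ.
- *If a vertex v has degree greater than k,* take k+1 consecutive solid arcs vx₀,…,vx_k. Each consecutive pair bounds a corner of a cell. Let R = vx₀…x_k.

Now take a triangulation containing the sides of R and all solid diagonals. Cut all its cuttable diagonals except those interior to R, using splittings that preserve the labels of R.

The piece containing R is forbidden. Its weight is one plus the number of cuttable diagonals of the triangulation interior to R. Either R has at most four vertices, or we are in case 2(c) and all these interior diagonals are solid, hence not cuttable. So the weight is at most two. ∎

Call a forbidden clique *critical* if all pieces of all its decompositions with D ≠ ∅ are allowed.

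**Lemma 4.** If there is a critical clique p with w(p) ≥ 3, then P is not quadratic.

*Proof.* The forbidden cliques other than p span an ideal I′. The projection π: O/I′ → P is bijective in weights at most two, but is not injective. If P were quadratic, the inverse of π in weight one would extend to a section of π. This section would be surjective, because O/I′ is generated in weight one. Then π would be injective, a contradiction. ∎

Let μ be the triangle with no solid arc. Let X be a quadrilateral whose solid arcs are exactly its two diagonals. By (F1) and (F2), no free diagonal meets the interior of a copy of X. In all examples below, the labels of solid arcs are arbitrary.

**Padding.** To *pad* a clique q, glue μ onto each solid side; for the base, this means forming μ∘₁q. The result is white and has the same ordered graph of solid arcs. Its cuttable diagonals in Whi M are the non-solid free diagonals of q.

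Suppose that M has no nontrivial unit divisors and q has no solid free diagonal. Then the decompositions of q in CM correspond to those of its padding in Whi M, and corresponding pieces have the same solid arcs. Since c ≥ 0 in the white case, such an example q for CM also gives an example for Whi M.

**Proposition 5.** The operads outside parts 1 and 2 of Theorem A are not quadratic.

*Proof.* The following five cases exhaust them. In each we give a critical clique of weight at least three, to be padded if P is white.

1. **1 ≤ j < ∞.** Take the (2j+4)-gon whose solid arcs are the base and the edges (2,3), (4,5), …, (2j+2,2j+3). Its weight is 2j+2. It violates only the nesting bound, and the violation uses every vertex. A proper piece misses a vertex.

2. **j = 0 and c ≥ 1.** Take X∘₁((μ∘₁μ)∘₂X), of weight four. Its solid arcs form a matching with crossing number one. Nesting occurs only between the two copies of X, and each cuttable diagonal separates these copies.

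3. **j = ∞ and acyclicity is imposed.** Here k ≥ 2. Take the pentagon whose solid arcs are its five sides. It has weight three, and its only cycle uses every vertex.

In the last two cases, j = ∞ and acyclicity is not imposed.

4. **c ≥ 1 and k < ∞.** For k = 1, take (μ∘₂X)∘₁X, of weight three. For k ≥ 2, take X∘₁(X∘₁(⋯∘₁X)) with k+1 factors, of weight k+1. In both cases exactly one vertex has degree greater than k, and its degree is k+1. Each cuttable diagonal separates the first solid arc at that vertex from the last.

5. **c = 0, 3 ≤ k < ∞, and P is not white.** Take the (k+2)-gon whose solid arcs are the k+1 arcs at vertex 1. It has weight k, and the violation uses every vertex. ∎

## 4. The bar complex

The reduced bar complex B(P) is spanned by planar trees whose vertices are labelled by elements of P of arity at least two. Its differential is the signed sum of contractions of internal edges. We grade it by the number of internal edges.

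A quadratic operad is Koszul if and only if, for every w, its bar homology in weight w is concentrated in degree w−1 [LV, §§7.3–7.4].

Contraction preserves the composite in O. Thus B(O) = ⊕ₚBₚ, where Bₚ has the decompositions of p as a basis, in degree |D|. Put the root vertex first and identify every other tree vertex with its outgoing edge. The differential then erases one cut diagonal at a time, with simplicial signs.

Let Zₚ ⊂ Bₚ be the subcomplex spanned by decompositions having a forbidden piece. Then

$$B(P)=\bigoplus_p B_p/Z_p .$$

The sum runs over all cliques of O, including the forbidden ones. So a quadratic P is Koszul exactly when every Bₚ/Zₚ has homology only in the *top degree* w(p)−1.

For a polygon f, let A_f be the complex spanned by its *dissections* (sets of noncrossing diagonals), graded by cardinality, with the simplicial differential. The dissections form a simplicial sphere of dimension |f|−4 [Lee]. Hence the homology of A_f is K, in degree |f|−3. This includes triangles.

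For a cuttable wall d, let E_d be the two-term complex

$$K\{\text{splittings of }d\}\longrightarrow K\{\text{uncut}\}$$

in degrees 1 and 0, sending every splitting to "uncut". This map is onto, so E_d has homology only in degree 1.

**Proposition 6.** Bₚ has homology only in top degree. If M is finite and s(d) is the number of splittings of d, then

$$\dim H(B_p)=\sum_D\prod_{d\in D}(s(d)-1),\tag{1}$$

where D runs over the noncrossing sets of cuttable diagonals containing all cuttable walls.

*Proof.* By Lemma 1,

$$B_p\cong\bigotimes_{d\text{ cuttable wall}}E_d\ \otimes\bigotimes_{f\text{ empty}}\widetilde A_f ,\tag{2}$$

where Ã_f is spanned by the dissections of f with a splitting of 1 on each diagonal.

Write the span of the splittings of 1 as K(1,1) ⊕ V, where V consists of the vectors with coefficient sum zero. Erasing a diagonal decorated by V gives zero. Grouping terms by the set D₀ of diagonals decorated by V, we get

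$$\widetilde A_f\cong\bigoplus_{D_0}V^{\otimes D_0}[|D_0|]\otimes\bigotimes_{g\text{ region of }D_0}A_g ,$$

where [r] raises degrees by r. Each summand has homology V^{⊗D₀}, in degree |D₀| + Σ_g(|g|−3) = |f|−3. Both assertions now follow from the Künneth formula. ∎

**Corollary 7.** If k = j = ∞ and acyclicity is not imposed, then P is Koszul.

*Proof.* P is quadratic by Proposition 3. For c ≥ 0, we have Zₚ = 0 when p is allowed and Zₚ = Bₚ when p is forbidden. So Proposition 6 applies.

For c = −1, the quotient Bₚ/Zₚ vanishes unless p is noncrossing. In that case it is obtained from (2) by replacing each E_d with its degree-one part. Its homology is again in top degree. ∎

## 5. The Motzkin, dissection and Lucas operads

In this section and the next, M has no nontrivial unit divisors. Thus Ã_f = A_f.

**Lemma 8.** Let Z₁,…,Z_r be subcomplexes spanned by subsets of a common basis, and put Z_T = ⋂_{i∈T}Z_i. Suppose Z_T is acyclic for every nonempty proper subset T of {1,…,r}. Then

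$$H_n(Z_1+\dots+Z_r)\cong H_{n-r+1}(Z_1\cap\dots\cap Z_r).$$

*Proof.* Consider the Mayer–Vietoris sequence

$$0\to Z_{\{1,\dots,r\}}\to\bigoplus_{|T|=r-1}Z_T\to\dots\to\bigoplus_iZ_i\to\sum_iZ_i\to0 .$$

On each basis element it is the augmented chain complex of a simplex, so it is exact. The intermediate terms are acyclic, and the connecting maps give the isomorphism. ∎

**Lemma 9.** Let T be a nonempty set of vertices of a polygon f whose complement contains two nonadjacent vertices. Then the dissections with no endpoint in T span an acyclic subcomplex of A_f.

*Proof.* Choose v ∈ T. Let x and y be the nearest vertices outside T on either side of v. They are distinct. They are also nonadjacent, since otherwise they would be the only vertices outside T. The diagonal xy crosses no diagonal with both endpoints outside T. So these dissections form a cone with apex xy. ∎

Suppose some sides of f are declared *blank*, and let S be the set of vertices lying on no blank side. Let A_f(S) be the quotient of A_f whose basis consists of the dissections in which every vertex of S is an endpoint of a diagonal.

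**Lemma 10.** If f has at most one blank side, then A_f(S) = 0. Otherwise A_f → A_f(S) is a quasi-isomorphism.

*Proof.* For a triangle, S is empty exactly when there are at least two blank sides, and the claim follows. Assume |f| ≥ 4.

Every triangulation has two nonadjacent vertices that lie on no diagonal, namely the tips of two ears. Hence so does every dissection. With at most one blank side, one of these two vertices is in S, so A_f(S) = 0.

With at least two blank sides, there are at least three vertices outside S, and two of them are nonadjacent. The kernel of the projection is Σ_{v∈S}Z_v, where Z_v is spanned by the dissections avoiding v. By Lemma 9, the intersection of any nonempty family of the Z_v is acyclic. By Lemma 8, the kernel is acyclic. ∎

**Proposition 11.** Mot M, Dis M and Luc M are Koszul.

*Proof.* They are quadratic by Proposition 3. If p has a crossing, then Bₚ/Zₚ = 0. So assume p is noncrossing.

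A decomposition of p consists of a *state* σ, recording which walls are cut and their splittings, together with a dissection D_f of each cell f. Given σ, call a side of f *blank* if it is a non-solid side of p, or a cut wall whose splitting gives label 1 to f. Let S_f(σ) be the set of vertices of f on no blank side. We claim:

> All pieces have degree at most one if and only if, for every f, each vertex of S_f(σ) is an endpoint of a diagonal of D_f.

Indeed, an uncut corner between two non-blank sides gives two solid arcs at one vertex of a piece. Conversely, take two consecutive solid arcs at a vertex of a piece. Both are solid in p, and no wall or cut diagonal lies between them. So they bound an uncut corner of a cell, and neither is blank for that cell.

*The operad Dis M.* No wall is cuttable, so there is just one state σ, and Bₚ/Zₚ = ⊗_f A_f(S_f(σ)). By Lemma 10, its homology is in top degree.

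*The operad Luc M.* Every wall must be cut. So Bₚ/Zₚ is a direct sum of such tensor products, each shifted by the number of walls. Its homology is again in top degree.

*The operad Mot M.* Let Y be the quotient of ⊗_d E_d whose basis consists of the states in which every cell has at least two blank sides. This is a quotient complex because erasing a cut cannot create a blank side. By the claim and Lemma 10, the projection from Bₚ factors through a map

$$Y\otimes\bigotimes_f A_f\longrightarrow B_p/Z_p .$$

Filter both sides by the number of cut walls. The associated graded map is a direct sum, over the basis states of Y, of tensor products of the quasi-isomorphisms A_f → A_f(S_f(σ)). The filtration is finite, so the map itself is a quasi-isomorphism. It remains to show that the homology of Y lies in degree equal to the number of walls.

We prove a more general statement. The cells and walls are the vertices and edges of a tree. Let T be a subtree with e edges, and let h be an integer-valued function on its cells. Define Y(T,h) as the quotient of ⊗_{d∈T}E_d in which every cell f must receive at least h(f) blank sides from the walls of T. The complex Y is the case where T is the whole tree and h(f) is 2 minus the number of non-solid sides of f.

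We show by induction on e that Y(T,h) has homology only in degree e. This is clear for e = 0. Otherwise choose a leaf f, joined to a cell g by a wall d with label δ ≠ 1. Of the splittings (δ,1) and (1,δ), one is blank for f only and the other for g only. All other splittings are blank for neither.

Put Y₀ = Y(T−f,h), and define Y₁ in the same way with h(g) lowered by one. There are three cases.

- If h(f) ≥ 2, then Y(T,h) = 0.
- If h(f) = 1, then d must be blank for f, so Y(T,h) ≅ Y₀[1].
- If h(f) ≤ 0, the states in which d is uncut or blank for f span a subcomplex. It is the cone of the identity of Y₀, hence acyclic. The quotient is the direct sum of Y₁[1] and copies of Y₀[1].

By induction, Y₀ and Y₁ have homology only in degree e−1. So in each case Y(T,h) has homology only in degree e. ∎

## 6. The quadratic operads that are not Koszul

Suppose that w(p) = r+2 and Zₚ = Z₁+⋯+Z_r as in Lemma 8, with all proper intersections acyclic. Suppose also that the full intersection is spanned by the decomposition D = ∅. Then H_{r−1}(Zₚ) = K. By Proposition 6, Bₚ has homology only in degree r+1. The long exact sequence gives

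$$H_r(B_p/Z_p)\cong K .$$

This is below the top degree, so P is not Koszul. We construct such a p in each case of Theorem A(2).

**Case (a).** Take the hexagon with solid arcs 16, 23 and 45, padded if P is white. Its weight is four. A piece is forbidden exactly when it contains 16 together with 23 or 45. This gives two subcomplexes:

$$Z_1:\ D\subseteq\{35,36,46\},\qquad Z_2:\ D\subseteq\{13,14,24\}.$$

They are cones with apexes 36 and 14, and they meet only in D = ∅. The argument applies with r = 2.

**Case (b).** Take the hexagon with solid arcs 13, 23, 34, 45 and 46. Its cuttable diagonals are 13, 46, 14 and 36, and its weight is four. Only vertices 3 and 4 have degree three. A decomposition has a forbidden piece exactly when no cut ends at 3, or no cut ends at 4. This gives

$$Z_1:\ D\subseteq\{14,46\},\qquad Z_2:\ D\subseteq\{13,36\},$$

with arbitrary splittings. The diagonals 14 and 36 have only one splitting each, so both complexes are cones. They meet only in D = ∅. Again r = 2.

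**Case (c).** Start with a hexagon H = u₀…u₅ whose solid arcs are u₀u₁,…,u₄u₅. Attach quadrilaterals Q = u₁x₁x₂u₂ and Q′ = u₃x₃x₄u₄, whose only new solid arcs are the four arcs uᵢxᵢ. Outside each uᵢxᵢ attach a fan of k−2 triangles with apex uᵢ, in which exactly the arcs at uᵢ are solid. Finally, pad.

The resulting clique is white and noncrossing. The vertices u₁,…,u₄ have degree k+1, and all others have degree at most one. The cuttable diagonals are those of H, Q and Q′, so the weight is 1+3+1+1 = 6.

We have Zₚ = Z₁+⋯+Z₄, where Zᵢ requires that no cut end at uᵢ. Each intersection Z_T is a tensor product of three complexes, one for each of H, Q and Q′. For 1 ≤ |T| ≤ 3, the factor from H is acyclic by Lemma 9. Every cuttable diagonal ends at one of u₁,…,u₄, so the full intersection contains only D = ∅. The argument applies with r = 4.

Together with Propositions 3, 5 and 11 and Corollary 7, this proves **Theorem A**. ∎

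## 7. A presentation of the operad of involutions

A *connected chord diagram* is a clique whose solid arcs form a perfect matching of the vertices, with at least two chords and a connected crossing graph.

**Theorem B.** Suppose M has no nontrivial unit divisors. Then Deg₁M is minimally generated by μ, the triangles with exactly one solid side, and the connected chord diagrams. The following relations are complete, where Q and Q′ range over connected chord diagrams.

1. Two composites of two generating triangles are equal if they give the same clique. Such a composite is zero if its clique has a vertex of degree at least two.
2. Q∘ᵢg = 0 and g∘ᵢQ = 0, for every generator g ≠ μ and every valid i.
3. (μ∘₂Q′)∘₁Q = 0 and Q∘ᵢ(μ∘ₗQ′) = 0, for all valid i and l.

No relation of type 3 follows from the other listed relations.

*Proof.* **Generators.** The minimal generators are the allowed cliques with no free diagonal. In arity two these are the stated triangles.

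In a prime cell, every vertex v lies on a solid diagonal of the cell, because the diagonal joining the two neighbours of v must be crossed. So a generator of higher arity is a perfect matching by diagonals.

Suppose its crossing graph is disconnected, and let U be the vertex set of one component. A chord outside that component crosses none of its chords, so by connectedness it has all of U on one side. Hence no chord crosses a side of the convex hull of U. One such side is a diagonal (the chord itself if |U| = 2). That diagonal is free, a contradiction.

Conversely, a free diagonal of a connected chord diagram could not be a chord, since every chord is crossed. It would therefore divide the chords into two nonempty families with no crossings between them, which is impossible.

**Relations.** Every vertex of Q lies on a chord, so relations 2 and 3 hold. A composite of Q and μ is allowed. It has only one free diagonal, with only one splitting, so it gives no relation.

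Let J ⊂ CM be the ideal generated by the forbidden cliques of weight at most two and by the cliques in 3. By Lemma 2, CM/J has the stated presentation. We must show that every forbidden p belongs to J.

Choose two consecutive solid arcs α and β at a vertex v. List, in order, the cells whose corners at v overlap the angle between α and β. Consecutive cells in this list are separated by non-solid walls.

A prime cell in the list has a solid diagonal at v. It must therefore have α or β as a diagonal, so it is first or last. Two empty cells cannot share a non-solid wall, since a diagonal of their union crossing that wall would be free. So the list contains at most two prime cells and at most one empty cell.

Cut out the union of these prime cells and, if there is an empty cell, its corner triangle at v. Choose splittings that preserve the labels of this union. The resulting piece contains α and β, so it is forbidden, and its weight is at most three. If its weight is at most two, it lies in J.

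If its weight is three, it decomposes into a triangle with two prime cliques attached to different sides. Either it contains a forbidden piece of smaller weight, or both prime cliques are connected chord diagrams and the triangle is μ. In the latter case it is one of the cliques in 3. Hence p ∈ J.

Finally, the cliques in 3 are distinct and critical. For each of them, the operad O/I′ of Lemma 4 satisfies all the listed relations except that one. ∎

## 8. The Koszul dual of NC M

Let M be finite, with m elements. We recall the presentation of NC M^! from [G0, Proposition 3.2.2]. Its generators are the triangles. Fix labels on the four sides of a quadrilateral. Let L(a,b) and R(a,b) be the two-triangle trees obtained by cutting along 13 and 24 respectively, with labels (a,b) on the cut. The relations are

$$\sum_{a\star b=\delta}L(a,b)=0=\sum_{a\star b=\delta}R(a,b)\quad(\delta\ne1),\qquad \sum_{a\star b=1}L(a,b)=\sum_{a\star b=1}R(a,b).\tag{3}$$

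A *dual configuration* is a dissected polygon whose sides are labelled by M and whose chosen diagonals are labelled by pairs (a,b) ∈ M² with b ≠ 1. Let W be the vector space with basis these pairs and a symbol ∅, meaning "no diagonal". For a,b ∈ M, define ⟨a,b⟩ ∈ W by

$$\langle a,b\rangle=(a,b)\quad(b\neq1),\qquad \langle a,1\rangle=[a=1]\,\varnothing-\sum_{x\star y=a,\ y\ne1}(x,y),$$

where [a=1] is 1 if a = 1 and 0 otherwise.

Let 𝒟 be spanned by the dual configurations and an identity. Define p∘ᵢq by gluing the polygons, placing ⟨a,b⟩ on the common arc, and expanding linearly. Here a labels the i-th edge of p and b labels the base of q.

**Theorem C.** 𝒟 is an operad isomorphic to NC M^!.

*Proof.* In a composite of three configurations, the two gluing diagonals are distinct and are labelled independently. So the operad axioms hold.

By definition,

$$\sum_{a\star b=\delta}\langle a,b\rangle=[\delta=1]\,\varnothing .$$

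Thus the triangles of 𝒟 satisfy (3), and we obtain a morphism NC M^! → 𝒟. The elements ⟨a,b⟩ span W, and every dissection extends to a triangulation by adding diagonals labelled ∅. Hence this morphism is onto.

The dimension of NC M^!(n) is that of the top bar homology of NC M in arity n. Sum (1) over the noncrossing cliques of arity n. If s(δ) is the number of splittings of δ, then Σ_δ(s(δ)−1) = m²−m. Therefore

$$\dim \mathrm{NC}\,M^!(n)=m^{n+1}\sum_D(m^2-m)^{|D|},$$

where D runs over the dissections of the (n+1)-gon. This agrees with Giraudo's count, and it equals dim 𝒟(n). So the morphism is an isomorphism. ∎
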